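\documentclass[a4paper]{report}

\usepackage{amsmath, amssymb, amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\up}{up}

\title{Commuting $\sigma$-Algebras and Commuting Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagenumbering{roman}
\maketitle

\section*{Summary}

We show that the logic of commuting $\sigma$-algebras has no complete
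effective proof system.  A \emph{stochastic lattice} is a lattice of
sub-$\sigma$-algebras of a probability space, any two of which are
conditionally independent over their intersection.  It is the
probabilistic counterpart of a \emph{linear lattice}, or lattice of
commuting equivalence relations, and Haiman gave a complete calculus for
the implications between lattice inequalities that hold in those.  We
prove that the implications valid in stochastic lattices form a
$\Pi^1_1$-complete set, even when the premises are fixed.

The proof uses lattice equations to impose two compact group structures
on one probability space.  The characters of the second are then
quadratic functions for the first, and this forces a certain projectivity
of the lattice to have finite orbits.  Without a measure the same
equations force nothing of the kind.

The same argument gives an explicit implication that holds for commuting
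$\sigma$-algebras and fails for commuting equivalence relations.  It also
shows that the class of stochastic lattices is closed under neither
ultraproducts nor homomorphic images.

\tableofcontents

\newpage
\pagenumbering{arabic}

\chapter{Introduction}

\section{Background}

This work concerns two notions of independence, one relational and one
probabilistic, and the extent to which they obey the same laws.  We first
describe the problem, then state the results, and then say where each is
proved.

\subsection{Motivation}

A piece of information about an unknown point can be modelled in either
of two ways.
\begin{enumerate}
\item It is an equivalence relation on a set, relating the points that it
  fails to distinguish.  Two such relations are independent, given the
  information they share, when they commute under composition.  A lattice
  of pairwise commuting equivalence relations is called \emph{linear}.
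\item It is a sub-$\sigma$-algebra of a probability space.  Two such
  algebras are independent, given the information they share, when their
  conditional expectations commute.  We call a lattice of pairwise
  commuting $\sigma$-algebras \emph{stochastic}.
\end{enumerate}
Larger $\sigma$-algebras correspond to smaller relations, so stochastic
lattices are to be compared with the duals of linear lattices.

The logic of the first model is well understood.  J\'onsson
\cite{jonsson53} showed that linear lattices satisfy a form of Desargues'
theorem.  Haiman \cite{haiman85} gave a proof system that derives exactly
the implications between lattice inequalities that hold in all of them;
see also \cite{fmr96}.  Yan \cite{yan99} developed the parallel theory of
commuting $\sigma$-algebras, which belongs to the programme for an
algebra of probability that opens Rota's list of problems \cite{rota01}.

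The analogy raises two questions, which we put in our own words.  Does
every implication that holds for commuting $\sigma$-algebras already hold
for commuting equivalence relations, so that Haiman's rules suffice to
derive it?  If not, is there some other complete system of deduction for
commuting $\sigma$-algebras?  We know of no earlier answer to either.

\section{Outline}

\subsection{Development and results}

The answer to both questions is no.  We prove the following.
\begin{itemize}
\item There is an explicit implication, in twenty variables, that holds
  in every stochastic lattice and fails in the dual of a linear lattice
  (theorem~\ref{thm:separation}).
\item There is a sequence of finite stochastic lattices that has a
  non-stochastic ultraproduct.  So the class of stochastic lattices has
  no first-order axiomatization (theorem~\ref{thm:ultra}).
\item The set of implications valid in all stochastic lattices is
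  $\Pi^1_1$-complete, and remains so for one fixed finite set of premises
  (theorem~\ref{thm:main}).
\end{itemize}
The last result excludes every proof system whose theorems can be
enumerated, so we will not need to describe any particular one.

All three rest on one configuration.  Certain lattice equations, those of
a \emph{frame}, make a probability space into a compact abelian group.
We impose two frames on the same space, and require four of its quotients
to be quotient groups for both.  The discrepancy between the two groups
is then measured by bilinear forms.  A continuous bilinear form on a
compact group with values $\pm1$ has finite rank, and this yields a
finiteness condition that no set of first-order sentences can express.

\subsection{Detailed outline}

Chapter~\ref{cha:lattices} gives the definitions, shows how to pass to
the fibres of a stochastic lattice over one of its members, and proves
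that frames come from compact groups.

Chapter~\ref{cha:periodicity} contains the main argument.
Section~\ref{sec:two} proves the finiteness condition.
Section~\ref{sec:models} builds models of the configuration, with and
without a measure, from the two group structures of a nilpotent ring, and
deduces the first two results.

Chapter~\ref{cha:complexity} uses the finiteness condition to express
that a tree is well-founded, which gives the third.
Chapter~\ref{cha:conclusions} compares the results and methods with
earlier work and lists what remains open.


\chapter{Lattices, fibres and frames}
\label{cha:lattices}

This chapter sets up the tools used later.  We assume familiarity with
conditional expectation, with the disintegration of measures on standard
Borel spaces, and with Pontryagin duality.

Sub-$\sigma$-algebras that agree up to null sets are identified.  We write
$E_\F$ for conditional expectation, regarded as the orthogonal projection
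onto $L^2(\F)$, and $\Sub(M)$ for the lattice of subgroups of an abelian
group $M$.

\section{Stochastic lattices}

\subsection{Basic definitions}

\begin{dfn}
  Sub-$\sigma$-algebras $\F$ and $\G$ of a probability space
  \emph{commute} if $E_\F E_\G=E_\G E_\F$, or equivalently if
  $E_\F E_\G=E_{\F\wedge\G}$.  A \emph{stochastic lattice} is a set of
  pairwise commuting sub-$\sigma$-algebras that is closed under
  intersection $\wedge$ and generated $\sigma$-algebra $\vee$, or any
  lattice isomorphic to such a set.  A \emph{representation} of a lattice
  is a homomorphism onto such a set of $\sigma$-algebras.
\end{dfn}

In particular, two members of a stochastic lattice are independent if
their meet is the trivial $\sigma$-algebra.

\begin{dfn}
  A lattice is \emph{dually linear} if it is isomorphic to a set of
  pairwise commuting equivalence relations, closed under intersection and
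  composition, and ordered by reverse inclusion.  Its join is thus
  intersection and its meet is composition.
\end{dfn}

\begin{dfn}
  An \emph{implication} $\Sigma\Rightarrow p\leq q$ consists of a finite
  set $\Sigma$ of equations and inequalities between lattice terms,
  together with one further inequality.  It \emph{holds} in a lattice if
  every solution of $\Sigma$ there satisfies $p\leq q$.
\end{dfn}

\begin{lem}
  \label{lem:cancel}
  If $\G\leq\F\leq\G\vee\cH$ and $\F$ is independent of $\cH$, then
  $\F=\G$.
\end{lem}
\begin{proof}
  For $f\in L^2(\F)$, independence gives $f=E_{\G\vee\cH}f=E_\G f$.
\end{proof}

\begin{rem}
  \label{rem:groups}
  Let $A$ be a compact metrizable abelian group, $M$ its character group,
  written additively, and $X$ a random element of $A$ distributed by Haar
  measure.  For $G\leq M$ put
  \begin{equation*}
    \F_X(G)=\sigma(\chi(X):\chi\in G).
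  \end{equation*}
  The functions $\chi(X)$ with $\chi\in G$ are an orthonormal basis of
  $L^2(\F_X(G))$, and this space consists of the functions of $X$ that
  are invariant under translation by the annihilator $G^\perp$.  It
  follows that $\F_X$ is an injective representation of $\Sub(M)$.
\end{rem}

\subsection{Fibres}

\begin{lem}
  \label{lem:separable}
  A countable stochastic lattice has an injective representation on a
  standard Borel probability space.
\end{lem}
\begin{proof}
  Call the lattice $L$, and let $\cS_0$ be a countably generated
  $\sigma$-algebra containing an event that witnesses each non-inclusion
  between members of $L$.  Given a countably generated $\cS_n$, choose a
  countably generated $\cS_{n+1}\geq\cS_n$ such that, for all
  $f\in L^2(\cS_n)$ and $a,b\in L$,
  \begin{equation*}
    E_af\in L^2(\cS_{n+1}),\qquad
    E_{a\vee b}f\in L^2\bigl((a\wedge\cS_{n+1})\vee(b\wedge\cS_{n+1})\bigr).
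  \end{equation*}
  This is possible because $L^2(\cS_n)$ is separable, and any function
  measurable for $a\vee b$ depends on only countably many events of $a$
  and of $b$.

  Let $\cS=\bigvee_n\cS_n$.  Each $E_a$ preserves $L^2(\cS)$, and so
  restricts there to $E_{a\wedge\cS}$.  Hence the algebras $a\wedge\cS$
  commute.  The map $a\mapsto a\wedge\cS$ preserves meets, preserves
  joins by the second condition, and is injective by the choice of
  $\cS_0$.  Finally, $\cS$ is generated by a random element of $2^\NN$,
  and we transfer everything to the law of that element.
\end{proof}

\begin{lem}
  \label{lem:fibres}
  Let $L$ be a countable stochastic lattice on a standard Borel
  probability space $(\Omega,\mu)$.  Choose a Borel map $\xi_a$ generating
  each $a\in L$, fix $o\in L$, and let $(\mu_y)$ be the disintegration of
  $\mu$ over $\xi_o$.  Then for almost every $y$ the map
  $\rho_y(a)=\sigma(\xi_a)$ is a representation of $\{a\in L:a\geq o\}$ on
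  $(\Omega,\mu_y)$, and $\rho_y(o)$ is trivial.  If $a,b\geq o$ and
  $a\not\leq b$, then $\rho_y(a)\not\leq\rho_y(b)$ for a non-null set of
  $y$.
\end{lem}
\begin{proof}
  The maps $\xi_{a\vee b}$ and $(\xi_a,\xi_b)$ are almost surely Borel
  functions of each other.  This remains true for almost every $\mu_y$, so
  $\rho_y$ preserves joins.

  For bounded Borel $f$ and $a\geq o$, choose a version $P_af$ of $E_af$
  that is a bounded Borel function of $\xi_a$.  If $C\in\sigma(\xi_a)$
  then $E_o\bigl((f-P_af)1_C\bigr)=0$.  Letting $C$ run through a countable
  generating algebra, we see that $P_af$ is also the conditional
  expectation of $f$ for almost every $\mu_y$.

  Now let $f$ run through a countable family that is closed under the
  $P_a$ and contains the indicators of an algebra generating the Borel
  sets.  The equations $P_aP_bf=P_{a\wedge b}f$ hold almost surely for
  almost every $\mu_y$.  So $\rho_y(a)$ and $\rho_y(b)$ commute, and have
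  meet $\rho_y(a\wedge b)$.  If $a\not\leq b$, then some bounded function
  $f$ of $\xi_a$ differs from $P_bf$ on a non-null set, and this persists
  for a non-null set of $y$.
\end{proof}

Call a stochastic lattice \emph{standard} if it is countable, lives on a
standard Borel probability space, and contains the trivial
$\sigma$-algebra.  The two lemmas together give the following.

\begin{cor}
  \label{cor:standard}
  Let $L$ be a countable stochastic lattice with a least element, and let
  $a\not\leq b$ in $L$.  Then $L$ has a representation $\rho$ with
  standard image such that $\rho(a)\not\leq\rho(b)$.
\end{cor}

\section{Frames}

Frames are von Neumann's device for putting coordinates on a lattice
\cite{vonneumann60}.  We need only those of order three.

\begin{dfn}
  Three elements of a lattice form a \emph{line over $o$} if their
  pairwise meets are all $o$ and their pairwise joins are all equal.  A
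  \emph{frame} is a tuple
  \begin{equation*}
    \Phi=(o;\,x_1,x_2,x_3;\,d_{12},d_{13},d_{23})
  \end{equation*}
  such that $(x_1\vee x_2)\wedge x_3=o$, and the triples
  $(x_i,x_j,d_{ij})$ and $(d_{12},d_{13},d_{23})$ are lines over $o$.  Its
  \emph{doubling term} is
  \begin{equation*}
    D(g)=x_1\wedge\bigl(s\vee(d_{12}\wedge(g\vee x_2))\bigr),
  \end{equation*}
  where
  $s=(x_1\vee x_2)\wedge\bigl(x_3\vee((x_1\vee d_{23})\wedge(x_2\vee d_{13}))\bigr)$.
\end{dfn}

\begin{rem}
  \label{rem:doubling}
  For any abelian group $M$, the \emph{canonical frame} in $\Sub(M^3)$ has
  $o=0$, the three axes as the $x_i$, and the antidiagonals of the three
  coordinate planes as the $d_{ij}$.  Here
  $(x_1\vee d_{23})\wedge(x_2\vee d_{13})$ consists of the triples
  $(v,v,-v)$, and $s$ of the triples $(v,v,0)$.  So for $G\leq M$ we have
  $D(G\times0\times0)=2G\times0\times0$.
\end{rem}

For finitely-valued random variables, results like the next are due to
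Mat\'u\v{s} \cite{matus99} and Li \cite{li22}.  The compactness argument
is the familiar one from Weil's converse to Haar's theorem.

\begin{prp}
  \label{prp:coord}
  Let $\Phi$ be a frame in a standard stochastic lattice $L$, with $o$
  trivial.  There are a compact metrizable abelian group $A$ and
  independent Haar-distributed random elements $X_1,X_2,X_3$ of $A$ such
  that $x_i=\sigma(X_i)$ and $d_{ij}=\sigma(X_i-X_j)$.  Every $g\leq x_1$
  in $L$ is $\F_{X_1}(G)$ for a unique group $G$ of characters, and then
  $D(g)=\F_{X_1}(2G)$.
\end{prp}
\begin{proof}
  Choose Borel maps $\xi_i$ and $\delta_{ij}$ generating $x_i$ and
  $d_{ij}$.  The $\xi_i$ are mutually independent, and any two members of
  one of the four lines are independent and determine the third.  Let
  $\mu_i$ be the law of $\xi_i$, and put $H_i=L^2(\mu_i)$.

  \emph{Random unitaries.}  Write $\xi_j=T_{ij}(\delta_{ij},\xi_i)$.
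  Given $\delta_{ij}$, the variables $\xi_i$ and $\xi_j$ keep their laws
  and determine each other.  So $T_{ij}(\delta_{ij},-)$ is almost surely
  an isomorphism of probability spaces, and composition with it is a
  $d_{ij}$-measurable random unitary $U_{ij}\colon H_j\to H_i$.  We give
  spaces of unitaries the strong operator topology, which is Polish.  If
  $(e_n)$ is an orthonormal basis of $H_i$, then
  \begin{equation*}
    f(\xi_j)=\sum_n\langle U_{ij}f,e_n\rangle\,e_n(\xi_i)
    \qquad(f\in H_j).
  \end{equation*}
  Hence $d_{ij}\leq x_i\vee x_j\leq\sigma(U_{ij})\vee x_i$, and
  $d_{ij}=\sigma(U_{ij})$ by lemma~\ref{lem:cancel}.

  The variable $\delta_{23}$ is independent of $(\xi_1,\xi_2)$, and
  $\delta_{12}$ is a function of that pair independent of $\xi_1$.  So
  $\xi_1$ is independent of $d_{12}\vee d_{23}$, which contains $d_{13}$.
  Comparing the two expressions for $\xi_3$ in terms of $\xi_1$ now gives
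  $U_{13}=U_{12}U_{23}$ almost surely.

  \emph{The group.}  Let $\nu_{ij}$ be the law of $U_{ij}$.  The $U_{ij}$
  are pairwise independent, so $u\nu_{23}=\nu_{13}=\nu_{12}v$ for
  $\nu_{12}$-almost every $u$ and $\nu_{23}$-almost every $v$.  Use one
  such $u$ and one such $v$ to identify the three Hilbert spaces.  The
  three laws then become a single measure $\nu$ on a unitary group, and
  the closed subgroup $A=\{v:\nu v=\nu\}$ has measure one.  Choose a
  compact $C\subseteq A$ with $\nu(C)>1/2$.  For each $v\in A$ the sets
  $Cv$ and $C$ meet, so $A=C^{-1}C$.  Thus $A$ is compact, and $\nu$ is
  its Haar measure.

  \emph{Coordinates.}  For $i=1,2$ write $U_{i3}=\psi_i(\xi_i,\xi_3)$.  By
  Fubini's theorem we may fix a value $z$ of $\xi_3$ for which the
  variables $X_i=\psi_i(\xi_i,z)$ have law $\nu$ and satisfy
  $U_{12}=X_1X_2^{-1}$.  Put
  \begin{equation*}
    X_3=U_{23}^{-1}X_2=U_{13}^{-1}X_1.
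  \end{equation*}
  This has law $\nu$, and is measurable for
  $(x_1\vee x_3)\wedge(x_2\vee x_3)=x_3$.  We now have
  $U_{ij}=X_iX_j^{-1}$ for all $i<j$.  It follows that
  $x_i\leq\sigma(X_i)\vee x_j$ whenever $j\neq i$, and so
  $x_i=\sigma(X_i)$ by lemma~\ref{lem:cancel}.

  \emph{Commutativity.}  On $L^2(A^3)$, the conditional expectations for
  $d_{12}\vee x_3$ and $x_1\vee d_{23}$ average over right translation by
  the subgroups $\{(h,h,1)\}$ and $\{(1,k,k)\}$.  They commute, so the
  Haar measures of these subgroups commute under convolution.  Comparing
  supports, we find that each $(h,hk,k)$ has the form $(h',k'h',k')$.
  Hence $A$ is abelian.

  \emph{Subalgebras.}  Let $g\leq x_1$ be in $L$, and let $Q$ be the
  corresponding projection of $L^2(A)$.  On $L^2(A^2)$ the operator
  $E_{g\vee x_2}$ is $Q\otimes1$.  It commutes with $E_{d_{12}}$, so it
  preserves the closed span of the functions $\chi\otimes\bar\chi$, where
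  $\chi$ is a character.  Therefore $Q\chi$ is a multiple of $\chi$, and
  is either $\chi$ or $0$.  The characters fixed by $Q$ form a group $G$,
  and $g=\F_{X_1}(G)$.  The formula for $D(g)$ follows from
  remarks~\ref{rem:groups} and~\ref{rem:doubling}, applied to $A^3$.
\end{proof}


\chapter{Periodicity}
\label{cha:periodicity}

In the first section of this chapter we write down a finite set $\Theta$
of premises, and show that in a stochastic lattice it forces a certain
map to have finite orbits.  In the second we solve $\Theta$, both in
stochastic lattices and in dually linear ones.

\section{Two groups on one space}
\label{sec:two}

\subsection{Quadratic functions}

Throughout this subsection $A$ is a compact metrizable abelian group with
$2A=0$, its character group is $M$, and $M_1,\dots,M_4$ are subgroups of
$M$ any two of which meet in $0$.

\begin{dfn}
  A \emph{finite system} consists of finite subgroups $U_r\leq M_r$, for
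  $1\leq r\leq4$, such that $U_r\subseteq U_i+U_j$ whenever $i,j,r$ are
  distinct.  We write $M_\fin$ for the union of the groups $U_1$ over all
  finite systems.  The sum of two finite systems is another, so $M_\fin$
  is a subgroup of $M_1$.
\end{dfn}

\begin{lem}
  \label{lem:theta}
  For $\chi\in M_\fin$ there are unique elements $\chi_r\in M_r$ and
  $\theta\chi\in M_1$ with
  \begin{equation}
    \label{eq:theta}
    \chi=\chi_2+\chi_4,\qquad\chi_2=\theta\chi+\chi_3.
  \end{equation}
  The map $\theta$ is an automorphism of $M_\fin$, and all its orbits are
  finite.
\end{lem}
\begin{proof}
  If $\chi\in U_1$ for a finite system, then the decompositions exist
  within that system.  They are unique because the $M_r$ meet pairwise in
  $0$, and so $\theta$ is additive.  If $\theta\chi=0$ then
  $\chi_2\in M_2\cap M_3=0$, and then $\chi\in M_1\cap M_4=0$.  So
  $\theta$ permutes each of the finite groups $U_1$.
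\end{proof}

The next proof uses repeated differences, as in the usual proof of the
Darmois--Skitovich theorem.  Equations between functions hold almost
everywhere.

\begin{prp}
  \label{prp:quadratic}
  Let $F_1,\dots,F_4$ be measurable functions on $A$ of absolute value
  one.  Suppose that $F_r$ is invariant under $A_r=M_r^\perp$, and that
  $F_1F_2F_3F_4=1$.  Then $F_1^2$ is a constant multiple of a character
  in $M_\fin$.
\end{prp}
\begin{proof}
  For $i\neq j$ the subgroup $A_i+A_j$ is closed and has trivial
  annihilator, so it is $A$.  Put
  $\Delta_aF(x)=F(x+a)\overline{F(x)}$.  These operators commute, and
  $\Delta_aF_r$ depends only on the coset $a+A_r$.

  Let $\{i,j,l,r\}=\{1,2,3,4\}$ and $a,b\in A$.  Choose
  $a'\in A_i\cap(a+A_r)$ and $b'\in A_j\cap(b+A_r)$.  Applying
  $\Delta_{a'}\Delta_{b'}$ to the product removes $F_i$ and $F_j$, and
  leaves
  \begin{equation*}
    \Delta_a\Delta_bF_r\cdot\Delta_{a'}\Delta_{b'}F_l=1.
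  \end{equation*}
  So $\Delta_a\Delta_bF_r$ is invariant under $A_r+A_l=A$, and is a
  constant $\beta_r(a,b)$.

  The function $\beta_r$ is symmetric.  It is multiplicative in $a$,
  because $\beta_r(a,b)$ is the eigenvalue of translation by $a$ on
  $\Delta_bF_r$; hence its values are $\pm1$.  It is jointly continuous,
  because translation is continuous on $L^2(A)$.  As $A$ is compact, the
  radical $\{a:\beta_r(a,-)=1\}$ is therefore open.  So
  \begin{equation*}
    U_r=\{\beta_r(a,-):a\in A\}
  \end{equation*}
  is a finite subgroup of $M_r$.  By symmetry its annihilator is the
  radical.

  Taking second differences of the product gives
  $\beta_1\beta_2\beta_3\beta_4=1$.  Given $a$, choose
  $a''\in A_l\cap(a+A_r)$.  Then
  $\beta_r(a,-)=\beta_i(a'',-)\beta_j(a'',-)$, so the $U_r$ form a finite
  system.

  Finally, $2a=0$ gives
  \begin{equation*}
    1=\Delta_aF_1(x+a)\,\Delta_aF_1(x)=\beta_1(a,a)\,\Delta_a(F_1^2)(x).
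  \end{equation*}
  Thus $F_1^2$ is an eigenfunction of every translation, and is a
  constant multiple of the character $a\mapsto\beta_1(a,a)$.  That
  character is trivial on the radical of $\beta_1$, and so belongs to
  $U_1$.
\end{proof}

\subsection{The premises}

\begin{dfn}
  \label{dfn:Theta}
  Take variables $\Phi=(o;x_i;d_{ij})$, $\Phi'=(o';x'_i;d'_{ij})$,
  $m_1,\dots,m_4$ and $n$, and let $D$ and $D'$ be the doubling terms of
  $\Phi$ and $\Phi'$.  The set $\Theta$ consists of the following
  conditions:
  \begin{enumerate}
  \item $\Phi$ and $\Phi'$ are frames;
  \item\label{it:link} $x_1\wedge o'=o$ and $x_1\vee o'=x'_1$;
  \item\label{it:two} $D(x_1)=o$;
  \item\label{it:m} $m_r\leq x_1$, $m_r\wedge m_s=o$ for $r\neq s$, and
    $m_1\leq m_2\vee m_3\vee m_4$;
  \item\label{it:n} $o\leq n\leq m_1$ and $n\leq D'(m_1\vee o')$.
  \end{enumerate}
  These imply that every variable lies above $o$.  We also define the
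  term
  \begin{equation*}
    \tau(k)=m_1\wedge\bigl(m_3\vee(m_2\wedge(m_4\vee k))\bigr).
  \end{equation*}
\end{dfn}

\begin{thm}
  \label{thm:periodic}
  Suppose given a solution of $\Theta$ in a standard stochastic lattice,
  with $o$ trivial.  Then the interval $[o,x_1]$ can be identified with a
  sublattice of $\Sub(M)$, for a group $M$ with $2M=0$, in such a way that
  $o=0$ and $n\subseteq M_\fin$, the latter being formed from the
  subgroups $M_r=m_r$.  For $k\leq n$ we have $\tau(k)=\theta k$.
\end{thm}
\begin{proof}
  Apply prop.~\ref{prp:coord} to $\Phi$.  This gives a group $A$ with
  character group $M$ and a Haar-distributed $X$ generating $x_1$, and it
  identifies each $g\leq x_1$ with a subgroup $G$ of $M$.  Let $N$ be the
  subgroup corresponding to $n$.  Condition~\ref{it:two} says that
  $2M=0$.

  Now apply lemma~\ref{lem:fibres} at $o'$.  By condition~\ref{it:link},
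  $X$ is independent of $o'$.  So we may fix a $y$ for which $\rho_y$ is a
  representation, $X$ is Haar-distributed under $\mu_y$, and
  \begin{equation*}
    \rho_y(g\vee o')=\F_X(G)\qquad\text{for all }g\leq x_1.
  \end{equation*}
  From here on we use the measure $\mu_y$.  Apply prop.~\ref{prp:coord}
  again, to the frame $\rho_y(\Phi')$.  This gives a second compact group
  with a Haar-distributed random element $X'$, and groups $M'_r$ of its
  characters, such that
  \begin{equation*}
    \F_{X'}(M'_r)=\F_X(M_r).
  \end{equation*}

  Let $\chi'_1\in M'_1$.  By condition~\ref{it:m} there are
  $\chi'_r\in M'_r$, for $r=2,3,4$, with $\sum_{r=1}^4\chi'_r=0$.  Write
  $\chi'_r(X')=F_r(X)$.  The functions $F_r$ satisfy the hypotheses of
  prop.~\ref{prp:quadratic}, so $(2\chi'_1)(X')=F_1^2(X)$ is measurable
  for $\F_X(M_\fin)$.  With condition~\ref{it:n} this gives
  \begin{equation*}
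    \F_X(N)\leq\F_{X'}(2M'_1)\leq\F_X(M_\fin),
  \end{equation*}
  and hence $N\subseteq M_\fin$.  The last assertion follows from
  \eqref{eq:theta}: as $\chi$ ranges over $k$, the elements $\chi_2$ range
  over $M_2\cap(M_4+k)$, and the elements $\theta\chi$ over $\tau(k)$.
\end{proof}

\section{Models}
\label{sec:models}

\subsection{Gluing along the ideals of a ring}

\begin{dfn}
  Let $N$ be a countable $\FF_2[t]$-module on which $t$ and $1+t$ are
  invertible, and let $P$ be its compact dual, with the transposed action
  of $t$.  We call $N$ \emph{admissible} if the additive group $P$ carries
  the structure of a commutative ring, with no non-zero nilpotents, in
  which $t$ acts as multiplication by an element.  It is
  \emph{continuously admissible} if the multiplication can be chosen
  continuous.
\end{dfn}

\begin{lem}
  \label{lem:admissible}
  \leavevmode
  \begin{enumerate}
  \item A countable direct sum of modules $\FF_2[t]/(q)$, with each $q$
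    irreducible of degree at least two, is continuously admissible.
  \item The field $\FF_2(t)$ is admissible.
  \end{enumerate}
\end{lem}
\begin{proof}
  Each module $\FF_2[t]/(q)$ is isomorphic to its dual, so in the first
  case $P$ is a product of finite fields.  In the second case $P$ is a
  vector space over $\FF_2(t)$ of dimension $2^{\aleph_0}$, and we
  identify it with an extension field of that degree.
\end{proof}

Let $N$ be admissible, let $N'$ be any countable $\FF_2$-vector space,
and put
\begin{equation*}
  M=N^2\oplus N^3\oplus N'.
\end{equation*}
Let $(\alpha_r,\gamma_r)$, for $r=1,\dots,4$, be the pairs $(1,0)$,
$(0,1)$, $(1,1)$ and $(1,t)$, and put
\begin{equation*}
  M_r=\{(\alpha_ru,\ \gamma_ru;\ \ \alpha_r^2u',\ \alpha_r\gamma_ru',\
  \gamma_r^2u';\ \ 0):u,u'\in N\}.
\end{equation*}
We regard $N$ as the first summand of $N^2$.

The next construction is a gluing in the sense of Hall and Dilworth
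\cite{halldilworth44}, a method first applied to linear lattices by
J\'onsson \cite{jonsson54}.

\begin{prp}
  \label{prp:model}
  There is a dually linear lattice $L$ containing a solution of $\Theta$,
  together with an embedding into $[o,x_1]$ of the sublattice of $\Sub(M)$
  generated by the $M_r$ and all subgroups of $N^2\oplus N'$.  The
  embedding takes $0$, $M_r$ and $N$ to $o$, $m_r$ and $n$, and
  $\tau(G)=tG$ for every subgroup $G$ of $N$.  If $N$ is continuously
  admissible, then $L$ can be chosen stochastic.  If $N$ and $N'$ are
  finite, then so is $L$.
\end{prp}
\begin{proof}
  \emph{The ring.}  Let $R=P^2\times P^3\times\widehat{N'}$ be the dual of
  $M$, with the multiplication
  \begin{equation*}
    (v,w,z)(v',w',z')=\bigl(0,\ (v_1v'_1,\ v_1v'_2+v_2v'_1,\ v_2v'_2),\ 0\bigr).
  \end{equation*}
  This is a commutative ring without unit, in which $2R=0$ and every
  product of three elements is zero.  So $x\circ y=x+y+xy$ is a second
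  abelian group law on $R$.  Write $R^+$ and $R^\circ$ for the two groups.
  Each map $x\mapsto ax$ is an endomorphism of both.  Call a subgroup of a
  power of either group \emph{stable} if it is preserved by the diagonal
  action of all these maps.

  Since $x+y=x\circ y\circ(xy)$, the stable subgroups of $R^\circ$, like
  those of $R^+$, are exactly the ideals.  An ideal $I$ has the same
  cosets in both groups, because $x\circ i=x+(i+xi)$ and $i\mapsto i+xi$
  is an involution of $I$.

  \emph{The lattice.}  Let $\Omega=R^5$, with coordinates
  $(x,y_2,y_3,z_2,z_3)$.  For stable $H\leq(R^+)^3$, let $\low(H)$ be the
  equivalence relation on $\Omega$ that records the $H$-coset of
  $(x,y_2,y_3)$.  For stable $H\leq(R^\circ)^3$, let $\up(H)$ be the one
  that records $y_2$, $y_3$ and the $H$-coset of $(x,z_2,z_3)$.  The lower
  relations form a dually linear lattice, and so do the upper ones.

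  For each ideal $I$ we have
  $\low(I\times0\times0)=\up(I\times R\times R)$.  Write $p$ and $q$ for
  this relation when $I=R$ and $I=0$ respectively.  Every lower relation
  is below $q$, and every upper relation is above $p$.  The lower
  relations above $p$ are the same as the upper relations below $q$, both
  being those that come from ideals.

  Let $a$ be lower and $b$ upper.  Then $a\vee b=(a\vee p)\vee b$ is
  upper.  Writing composition of relations as juxtaposition, we also have
  \begin{equation}
    \label{eq:glue}
    ab=aqb=a(q\wedge b)=a\wedge(q\wedge b).
  \end{equation}
  This is a lower relation, and in particular is symmetric, so $a$ and $b$
  commute.  The two families together therefore form a dually linear
  lattice $L$.

  Suppose the multiplication is continuous.  Then $R^\circ$ is a compact
  group.  It has the same Haar measure as $R^+$, since
  $x\mapsto a\circ x$ is a continuous automorphism of $R^+$ followed by a
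  translation.  Give $\Omega$ the product measure, use only closed stable
  subgroups, and replace each relation by the $\sigma$-algebra generated
  by the data it records.  Each family is a stochastic lattice by
  remark~\ref{rem:groups}.  The preceding paragraph applies again, with
  conditional expectations in place of relations in \eqref{eq:glue}.  So
  in this case we get a stochastic lattice.  All the subgroups named below
  are then closed, and the rest of the proof covers both cases.

  \emph{The solution.}  Embed in $L$ the subgroups $G\leq M^3$ whose
  annihilator is stable, by $G\mapsto\low(G^\perp)$, and regard $M$ as the
  first axis of $M^3$.  Let $\Phi$ be the image of the canonical frame.
  Put $z_1=x$ and $o'=p$, and let
  \begin{equation*}
    x'_i=\up(\{z_i=0\}),\qquad d'_{ij}=\up(\{z_i=z_j\}).
  \end{equation*}
  On passing to annihilators in the dual of the discrete group
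  $(R^\circ)^3$, the tuple $\Phi'$ becomes a canonical frame.  So it is a
  frame, and by remark~\ref{rem:doubling} the term $D'$ sends the element
  of $L$ that comes from an ideal $I$ to the one that comes from
  $\{x:x\circ x\in I\}$.  Conditions~\ref{it:link} and~\ref{it:two} are
  clear.

  The annihilator in $R$ of a subgroup of $N^2\oplus N'$ contains every
  product, and so is an ideal.  The annihilator of $M_r$ is
  \begin{equation*}
    I_r=\{(v,w,z):\alpha_rv_1+\gamma_rv_2=0,\ \
    \alpha_r^2w_1+\alpha_r\gamma_rw_2+\gamma_r^2w_3=0\}.
  \end{equation*}
  This too is an ideal, because on a product the second expression takes
  the value $(\alpha_rv_1+\gamma_rv_2)(\alpha_rv'_1+\gamma_rv'_2)$.  We
  thus have the required embedding, and it defines $m_r$ and $n$.

  Since $t$ and $1+t$ are invertible, the $M_r$ meet pairwise in $0$ and
  $M_2+M_3+M_4=N^2\oplus N^3$.  This gives condition~\ref{it:m}.  For
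  $x=(v,w,z)$ we have $x\circ x=(0,(v_1^2,0,v_2^2),0)$.  As $P$ has no
  non-zero nilpotents, this lies in $I_1$ exactly when $v_1=0$, that is,
  when $x\in N^\perp$.  So $D'(m_1\vee o')=n\vee o'$, which gives
  condition~\ref{it:n}.

  Finally, for $G\leq N$ the group $M_2\cap(M_4+G)$ is the copy of $tG$ in
  the second summand of $N^2$.  Adding $M_3$ and intersecting with $M_1$
  moves it to the first.
\end{proof}

\subsection{Comparison with linear lattices}

\begin{thm}
  \label{thm:separation}
  The implication
  \begin{equation*}
    \Theta,\quad o\leq k\leq n,\quad\tau(k)\leq k
    \qquad\Longrightarrow\qquad k\leq\tau(k)
  \end{equation*}
  holds in every stochastic lattice, and fails in a dually linear
  lattice.
\end{thm}
\begin{proof}
  Suppose it fails in a stochastic lattice.  The values of the variables
  generate a countable sublattice with least element $o$.  By
  corollary~\ref{cor:standard} we may assume that the lattice is standard
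  and $o$ is trivial.  By theorem~\ref{thm:periodic}, $k$ is then a
  subgroup of $M_\fin$ with $\theta k\subseteq k$.  The orbits of $\theta$
  are finite by lemma~\ref{lem:theta}, so $\theta k=k$, a contradiction.

  For the second assertion, apply prop.~\ref{prp:model} with $N=\FF_2(t)$
  and $N'=0$, and take $k=\FF_2[t]$.  Then $\tau(k)=t\FF_2[t]$ is strictly
  smaller than $k$.
\end{proof}

\begin{thm}
  \label{thm:ultra}
  Some ultraproduct of finite stochastic lattices is not stochastic.
  Hence the class of stochastic lattices is not first-order axiomatizable,
  and is not closed under homomorphic images.
\end{thm}
\begin{proof}
  For $j\geq2$, let $L_j$ be the stochastic lattice given by
  prop.~\ref{prp:model} for $N'=0$ and $N=\FF_{2^j}$, with $t$ a generator
  of the multiplicative group.  The element $k=\{0,1\}$ satisfies
  $k\wedge\tau^i(k)=o$ for $0<i<2^j-1$.  A non-principal ultraproduct of
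  the $L_j$ therefore contains a solution of $\Theta$ and an element $k$
  with
  \begin{equation*}
    o<k\leq n,\qquad k\wedge\tau^i(k)=o\quad\text{for all }i>0.
  \end{equation*}
  If the ultraproduct were stochastic, corollary~\ref{cor:standard} would
  give such elements in a standard lattice with $o$ trivial.  By
  theorem~\ref{thm:periodic}, a non-zero $\chi\in k$ would be fixed by
  some $\theta^i$ with $i>0$, and would lie in $k\wedge\tau^i(k)$.  This
  is a contradiction.

  The direct product of the $L_j$ is stochastic, as one sees by taking
  products of $\sigma$-algebras on the product space.  The ultraproduct is
  a homomorphic image of it.
\end{proof}


\chapter{The set of valid implications}
\label{cha:complexity}

Theorem~\ref{thm:periodic} lets finitely many premises say that each
element of a module is killed by some polynomial in $t$, with no bound on
the degree.  In this chapter we use those degrees to bound a branch of a
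tree.  The first section does this for modules, and the second translates
the result into lattice terms.

\section{Trees and modules}

Fix a uniformly computable sequence $(T_j)$ of non-empty trees of finite
sequences of natural numbers, such that the set of $j$ for which $T_j$ has
no infinite branch is $\Pi^1_1$-complete under many-one reductions.  Such
a sequence exists by Kleene's normal form theorem
\cite[chapter~16]{rogers67}.  All algebras below are associative unital
$\FF_2$-algebras.

\subsection{A recursive presentation}

\begin{dfn}
  A sequence $\bar p=(p_0,\dots,p_k)$ of non-zero polynomials in
  $\FF_2[t]$ is \emph{$j$-blocked} if $T_j$ has no node $(s_0,\dots,s_k)$
  with $s_l\leq\deg p_l$ for all $l$.  This is a decidable condition.

  Take symbols $e_j$, $b_l$ and $c_{j,\bar p,l}$, and list them all
  effectively.  Let the $i$th symbol of the list stand for the word
  $t_1t_2^it_3$.  The algebra $\Lambda$ has generators $t,t_1,t_2,t_3$,
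  and a relation
  \begin{equation}
    \label{eq:relation}
    e_j=\sum_{l=0}^kc_{j,\bar p,l}\;p_l(t)\;b_l
  \end{equation}
  for each $j$ and each $j$-blocked $\bar p$.
\end{dfn}

\begin{lem}
  \label{lem:trees}
  \leavevmode
  \begin{enumerate}
  \item If $T_j$ has no infinite branch, then $e_j$ acts as zero on every
    $\Lambda$-module that is torsion over $\FF_2[t]$.
  \item If $T_j$ has an infinite branch, then $e_j$ acts non-trivially on
    some $\Lambda$-module that is continuously admissible.
  \end{enumerate}
\end{lem}
\begin{proof}
  For the first part, let $v$ belong to such a module, and choose non-zero
  polynomials $p_l$ with $p_l(t)b_lv=0$.  The nodes $s$ of $T_j$ with
  $s_l\leq\deg p_l$ for all $l$ form a finitely branching tree, which is
  finite by K\H{o}nig's lemma.  So some $(p_0,\dots,p_k)$ is $j$-blocked,
  and \eqref{eq:relation} gives $e_jv=0$.

  For the second, let $f$ be a branch.  Choose an irreducible $q_l$ of
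  degree $f(l)+2$, put $N_0=\bigoplus_l\FF_2[t]/(q_l)$, and let $u_l$ be
  the unit of the $l$th summand.  We first interpret the symbols as
  independent linear operators on $N_0$.  Fix a non-zero linear map
  $\phi\colon N_0\to\FF_2$, and put
  \begin{equation*}
    e_jv=\phi(v)u_0,\qquad b_lv=\phi(v)u_l.
  \end{equation*}
  If $\bar p$ is $j$-blocked, then $\deg p_l<f(l)$ for some $l$, and hence
  $p_l(t)u_l\neq0$.  For one such $l$, let $c_{j,\bar p,l}$ be a linear
  map sending this vector to $u_0$.  Let all the remaining symbols act as
  zero.  Every relation \eqref{eq:relation} then holds.

  Now let $N$ be a direct sum of copies of $N_0$ indexed by $\NN$, with
  $t$ acting on each.  Let $t_3$ project onto copy $0$, and let $t_2$
  shift each copy to the next.  Let $t_1$ map copy $i$ to copy $0$ by the
  operator assigned to the $i$th symbol.  Then $t_1t_2^it_3$ acts as that
  operator on copy $0$, and as zero on the others.  So $N$ is a
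  $\Lambda$-module on which $e_j\neq0$, and it is continuously admissible
  by lemma~\ref{lem:admissible}.
\end{proof}

\subsection{A finite presentation}

We use Higman's embedding theorem \cite{higman61}: a finitely generated
group with a recursively enumerable set of defining relations embeds in a
finitely presented group.

\begin{lem}
  \label{lem:higman}
  There is a finitely presented algebra $\Gamma$, whose generators include
  an idempotent $\pi$ and elements $t,t_1,t_2,t_3$ of $\pi\Gamma\pi$, with
  the following properties.  For every $\Gamma$-module $Z$, these four
  elements make $\pi Z$ a $\Lambda$-module.  Every countable
  $\Lambda$-module arises in this way from a countable $Z$.
\end{lem}
\begin{proof}
  Write $\epsilon_{ik}(\lambda)$ for the elementary $3\times3$ matrix with
  $\lambda$ in position $(i,k)$, where $i\neq k$.  Let $G$ be the subgroup
  of $\mathrm{GL}_3(\Lambda)$ generated by these matrices for
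  $\lambda\in\{1,t,t_1,t_2,t_3\}$.  Equality in $\Lambda$ is recursively
  enumerable, so $G$ embeds in a finitely presented group $H$.  Choose a
  word $h_{ik\lambda}$ in the generators of $H$ for each generator of $G$.

  The generators of $\Gamma$ are those of $H$, their inverses, elements
  $\pi_{ik}$ for $1\leq i,k\leq3$, and $t,t_1,t_2,t_3$.  Put
  $\pi=\pi_{11}$ and $\bar\pi=\sum_i\pi_{ii}$.  The relations are those of
  the group algebra of $H$, the equations $\lambda=\pi\lambda\pi$ for
  $\lambda\in\{t,t_1,t_2,t_3\}$, and
  \begin{equation*}
    \pi_{ik}\pi_{lm}=\delta_{kl}\pi_{im},\qquad
    h_{ik\lambda}\bar\pi=\bar\pi+\pi_{i1}\lambda\pi_{1k}.
  \end{equation*}

  Let $Z$ be a $\Gamma$-module and $N=\pi Z$.  Then $\bar\pi Z\cong N^3$,
  and $h_{ik\lambda}$ acts on this subspace as the invertible matrix
  $\epsilon_{ik}(\lambda)$.  So $G$ acts on $N^3$.  For distinct $i,k,l$
  we have
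  \begin{equation*}
    \epsilon_{ik}(u)\epsilon_{ik}(v)=\epsilon_{ik}(u+v),\qquad
    [\epsilon_{il}(u),\epsilon_{lk}(v)]=\epsilon_{ik}(uv)
  \end{equation*}
  over any algebra.  Hence, for each non-commutative polynomial $w$ in
  $t,t_1,t_2,t_3$, there is a word in the generators of $G$ that evaluates
  to $\epsilon_{13}(w)$ over every algebra.  If $w=0$ in $\Lambda$, this
  word is trivial in $G$, and so $w$ acts as zero on $N$.

  Conversely, let $N$ be a countable $\Lambda$-module.  The induced module
  $Z=\FF_2H\otimes_{\FF_2G}N^3$ is countable and contains $N^3$ as a
  $G$-submodule.  Choose a linear complement to $N^3$.  Let the
  $\pi_{ik}$ act as matrix units on $N^3$ and as zero on the complement.
  Let $t,t_1,t_2,t_3$ act as given on the first copy of $N$, and as zero
  on the other two copies and the complement.  All the relations of
  $\Gamma$ hold.
\end{proof}

\section{Modules and lattices}

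\subsection{Graphs of endomorphisms}

The translation in this subsection is classical
\cite{vonneumann60,hutchinson73,lipshitz74}; we give the terms so that
they can be checked.

Let $\Psi=(0;a_1,a_2,a_3;f_{12},f_{13},f_{23})$ be a frame in $\Sub(M)$,
where $2M=0$.  The sum of the $a_i$ is direct, and $f_{12}$ and $f_{13}$
are graphs of isomorphisms from $Z=a_1$ to $a_2$ and $a_3$.  Use them to
identify the sum with $Z^3$.  Then $f_{23}$ is contained in
$\{(0,v,v):v\in Z\}$ and projects onto $a_2$, so $\Psi$ is the canonical
frame.

The complements of $a_2$ in $a_1\vee a_2$ are the graphs
$[u]=\{(v,uv,0):v\in Z\}$ of the endomorphisms $u$ of $Z$.  In particular
$[0]=a_1$ and $[1]=f_{12}$.  Define terms
\begin{align*}
  g^{13}&=(g\vee f_{23})\wedge(a_1\vee a_3),\\
  g^{23}&=(g^{13}\vee f_{12})\wedge(a_2\vee a_3),\\
  \lfloor g\rfloor&=(g\vee f_{23})\wedge(a_1\vee a_2).
\end{align*}
Then $[u]^{13}$ consists of the triples $(v,0,uv)$ and $[u]^{23}$ of the
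triples $(0,v,uv)$.  It follows that
\begin{align*}
  [u+u']&=\bigl\lfloor([u]\vee a_3)\wedge([u']^{13}\vee a_2)\bigr\rfloor,\\
  [uu']&=\bigl\lfloor([u']\vee[u]^{23})\wedge(a_1\vee a_3)\bigr\rfloor.
\end{align*}
Take a lattice variable $[u]$ for each generator $u$ of $\Gamma$.  These
formulas assign a lattice term $[w]$, effectively, to each
non-commutative polynomial $w$ in the generators.

\begin{dfn}
  The finite set $\Sigma$ consists of $\Theta$ and the following
  conditions:
  \begin{enumerate}
  \item $\Psi=(o;a_i;f_{ij})$ is a frame, and $a_i\leq x_1$ for each $i$;
  \item $[u]\wedge a_2=o$ and $[u]\vee a_2=a_1\vee a_2$, for each
    generator $u$ of $\Gamma$;
  \item $[w]=a_1$, for each defining relation $w=0$ of $\Gamma$;
  \item\label{it:pi} $n=a_1\wedge[1+\pi]$;
  \item\label{it:graphs} $a_2\wedge(n\vee f_{12})\leq m_2$,
    \ $f_{12}\wedge(n\vee a_2)\leq m_3$ and
    $[t]\wedge(n\vee a_2)\leq m_4$.
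  \end{enumerate}
\end{dfn}

In $\Sub(M)$, with $o=0$, the first three conditions say that $Z$ is a
$\Gamma$-module.  Condition~\ref{it:pi} says that $n$ is the copy of
$\pi Z$ in the first axis.  Condition~\ref{it:graphs} says that
\begin{equation}
  \label{eq:graphs}
  (0,v,0)\in m_2,\quad(v,v,0)\in m_3,\quad(v,tv,0)\in m_4
  \qquad\text{for all }v\in\pi Z.
\end{equation}

\subsection{The main theorem}

\begin{prp}
  \label{prp:reduction}
  The implication $\Sigma\Rightarrow a_1\leq[e_j]$ holds in every
  stochastic lattice if and only if $T_j$ has no infinite branch.
\end{prp}
\begin{proof}
  Suppose that the implication fails in a stochastic lattice.  Every
  variable of $\Sigma$ lies above $o$, so by corollary~\ref{cor:standard}
  we may assume that the lattice is standard and $o$ is trivial.
  Theorem~\ref{thm:periodic} identifies $[o,x_1]$ with a lattice of
  subgroups.  We obtain a $\Gamma$-module $Z$ on which $e_j\neq0$.  Since
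  $e_j\in\pi\Gamma\pi$, it acts non-trivially on $N=\pi Z$, which is a
  $\Lambda$-module by lemma~\ref{lem:higman}.

  For $v\in N$ we have
  \begin{align*}
    (v,0,0)&=(0,tv,0)+(v,tv,0),\\
    (0,tv,0)&=(tv,0,0)+(tv,tv,0).
  \end{align*}
  By \eqref{eq:graphs} these are the decompositions \eqref{eq:theta}, so
  $\theta$ acts on $N$ as $t$.  Its orbits are finite, so each element of
  $N$ is killed by $t^i-1$ for some $i>0$.  By the first part of
  lemma~\ref{lem:trees}, $T_j$ has an infinite branch.

  Conversely, suppose that $T_j$ has an infinite branch.  Take $N$ from
  the second part of lemma~\ref{lem:trees}, and a countable
  $\Gamma$-module $Z$ with $\pi Z=N$ from lemma~\ref{lem:higman}.  Write
  $Z^3=N^2\oplus N'$, where $N^2$ consists of the copies of $\pi Z$ in the
  first two axes.  Prop.~\ref{prp:model} gives a solution of $\Theta$ in a
  stochastic lattice, and an embedding of $\Sub(Z^3)$ into $[o,x_1]$.  Let
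  $\Psi$ be the canonical frame, and let $[u]$ be the graph of $u$ for
  each generator.  The conditions \eqref{eq:graphs} hold by the definition
  of the $M_r$, so this is a solution of $\Sigma$.  As $e_j\neq0$ on $Z$,
  we have $a_1\not\leq[e_j]$.
\end{proof}

\begin{thm}
  \label{thm:main}
  The set of implications that hold in all stochastic lattices is
  $\Pi^1_1$-complete.  So is the subset of those whose premises are
  $\Sigma$.
\end{thm}
\begin{proof}
  Both sets are $\Pi^1_1$-hard by prop.~\ref{prp:reduction}.  It remains
  to show that the failure of an implication is a $\Sigma^1_1$ condition.

  Let $W$ be the set of lattice terms in the variables of the implication.
  On $2^{W\times\NN}$, let $\F_p$ be the $\sigma$-algebra generated by the
  coordinates $(p,i)$, $i\in\NN$.  By lemma~\ref{lem:separable}, the
  implication fails in some stochastic lattice if and only if there is a
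  Borel probability measure on $2^{W\times\NN}$ for which
  \begin{equation*}
    E_{\F_p}E_{\F_q}=E_{\F_{p\wedge q}},\qquad
    E_{\F_p\vee\F_q}=E_{\F_{p\vee q}}\qquad(p,q\in W),
  \end{equation*}
  and for which $E_{\F_q}E_{\F_p}=E_{\F_p}$ holds when $p\leq q$ is a
  premise but not when it is the conclusion.  (We count an equation as two
  inequalities.)

  Each of these operator equations can be tested on indicators of
  cylinder sets.  By martingale convergence, each conditional expectation
  involved is a strong limit of conditional expectations on finitely many
  coordinates.  So each equation says that certain sequences of numbers,
  obtained arithmetically from the measures of the cylinder sets, tend to
  zero.  The whole condition is thus arithmetical in a real that codes the
  measure, uniformly in the implication.
\end{proof}

\begin{cor}
  No proof system with a recursively enumerable set of theorems, or even a
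  hyperarithmetical one, is sound and complete for implications in
  stochastic lattices.
\end{cor}


\chapter{Conclusions and future work}
\label{cha:conclusions}

\section{Recapitulation and comparison with existing work}

Commuting $\sigma$-algebras obey a law that commuting equivalence
relations do not, and no effective set of rules can derive all their
laws.  By Haiman's completeness theorem \cite{haiman85}, on the other
hand, the implications valid in linear lattices are recursively
enumerable.  So theorem~\ref{thm:main} separates the two logics whichever
way round the lattices are ordered.

Hutchinson \cite{hutchinson73} and Lipshitz \cite{lipshitz74} used graphs
of endomorphisms to prove word problems for lattices of submodules
unsolvable.  Their method also shows that validity in stochastic lattices
is undecidable.  But it applies equally to linear lattices, and so cannot
exclude a complete calculus.  What we add to it is
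theorem~\ref{thm:periodic}.

Li \cite{li22}, and independently K\"uhne and Yashfe \cite{kuhne22},
proved that implication between conditional independence statements about
discrete random variables is undecidable.  Our problem differs in two
ways.  The probability space is arbitrary, and every pair of elements of
the generated lattice must commute.  The second requirement comprises
infinitely many independence statements, and the purpose of
prop.~\ref{prp:model} is to satisfy all of them at once.

The closest precedent we know for the use of quadratic phenomena in
characteristic two is the work of P\'alfy and Szab\'o \cite{palfy95}.  They
found an identity of subgroup lattices of abelian groups that fails in the
lattice of normal subgroups of a finite $2$-group.  Since normal subgroups
of a finite group give commuting $\sigma$-algebras, their example does not
itself distinguish the two logics.

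\section{Future directions}

\subsection{Identities}

Our implications have premises, and we have not removed them.  We do not
know whether some lattice \emph{identity} holds in all stochastic lattices
and fails in a dually linear one, nor whether the identities of stochastic
lattices are recursively enumerable.  Theorem~\ref{thm:ultra} shows one
difficulty: the finiteness condition we use does not survive passage to a
homomorphic image.

\subsection{The opposite inclusion}

We have neither used nor proved that every stochastic lattice is dually
linear.  On a finite probability space this is immediate, because
conditionally independent partitions commute once the null points are
removed.  In general the relations involved are defined only almost
everywhere, and a proof along these lines would have to choose exact
versions of all of them compatibly.

\end{document}
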